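\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{con}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{Fuglede's conjecture holds for cyclic groups of order $p^kq^lR$\\ with $p^kq^l$ lacunary and $R$ odd and square-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
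\maketitle

\begin{abstract}
Recent preprints show that spectral sets tile in cyclic groups of square-free order, and in cyclic groups of order $p^kq^l$. We consider orders that have both two repeated primes and arbitrarily many simple ones.

We prove that for all $k$ and $l$ there is a constant $K$ with the following property. If any two divisors of $p^kq^l$ differ by a factor of at least $K$, then Fuglede's conjecture holds in $\Z_{p^kq^lR}$ for every odd square-free $R$ prime to $pq$. The number and the sizes of the prime factors of $R$ are unrestricted.
\end{abstract}

\section{Introduction}

A bounded set $\Omega\subset\R^d$ of positive measure is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{F} conjectured that these are exactly the sets that tile $\R^d$ by translations. Tao \cite{T} found a counterexample for $d\ge5$ by working in a finite group. Both implications are now known to fail for $d\ge3$ \cite{FMM,KM}, and a preprint of Zhang \cite{Zplane} treats $d=2$. By \cite{DL,FS}, the problem on the line is equivalent to the problem in all finite cyclic groups, which reads as follows.

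\begin{de}
Let $S\subseteq\Z_N$ be nonempty.

$\bullet$ $S$ is \emph{spectral} if there is $\La\subseteq\Z_N$ with $|\La|=|S|$ such that the matrix $(e^{2\pi i ab/N})_{a\in S,\,b\in\La}$ has orthogonal rows. Then $(S,\La)$ is a \emph{spectral pair}.

$\bullet$ $S$ is a \emph{tile} if there is $T\subseteq\Z_N$ such that each element of $\Z_N$ equals $a+t$ for exactly one $(a,t)\in S\times T$.
\end{de}

\begin{con}
A subset of $\Z_N$ is spectral if and only if it is a tile.
\end{con}

The Tile $\Rightarrow$ Spectral direction follows from the Coven--Meyerowitz conditions \cite{CM,L}. These are known for all the orders considered here \cite{LL}, and a proof for every $N$ is given in the preprint \cite{P}. The main results on the other direction are collected in the next theorem.

\begin{Thm}\label{known}
Let $p,q,r,s$ be distinct primes. Spectral subsets of $\Z_N$ tile in the following cases.
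\begin{enumerate}[(1)]
\item $N=p^k$, $p^kq$ or $p^kq^2$ \cite{L,MK,KMSV1}.
\item $N=pqr$, $p^2qr$ or $p^kqr$ \cite{Shi,So1,Z}, and $N=p^2q^2r$ with $r>p^2q^2$ \cite{FKMS}.
\item $N=pqrs$, by Kiss, Malikiosis, Somlai and Vizer \cite{KMSV2}.
\item\label{sqf} $N$ is square-free, by Tan and Zhang \cite{TZ}. Rapidly growing primes were treated earlier in \cite{So2}.
\item\label{twop} $N=p^kq^l$, by Song and Wang \cite{SW} and by Fan and Kiss \cite{FK}, after partial results in \cite{M}.
\end{enumerate}
\end{Thm}

Items \ref{sqf} and \ref{twop} are recent preprints. Every order in this list is either square-free or has at most three prime divisors. We extend the theorem on $pqrs$ to a family in which two of the primes carry arbitrary exponents and the remaining primes are arbitrary in number.

\begin{de}
An integer $M$ is \emph{$K$-lacunary} if $d'\ge Kd$ for any two divisors $d<d'$ of $M$.
\end{de}

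\begin{Thm}\label{main}
For all $k,l\ge1$ there is a constant $K=K(k,l)$ with the following property. Let $p,q$ be distinct primes such that $p^kq^l$ is $K$-lacunary. Then Fuglede's conjecture holds in $\Z_{p^kq^lR}$ for every odd square-free $R$ prime to $pq$.
\end{Thm}

The hypothesis does not involve $R$. It asks that $p,q\ge K$, and that $p^i/q^j\notin(1/K,K)$ for $1\le i\le k$ and $1\le j\le l$. If $\log q/\log p$ is at distance at least $\ep$ from $i/j$, then $|j\log q-i\log p|\ge\ep\log p$. So for large primes only a shrinking neighbourhood of finitely many values of $\log q/\log p$ is excluded.

\begin{cor}
Let $k,l\ge1$ and $\ep>0$. Let $p,q$ be primes that are large enough in terms of $k,l,\ep$, and suppose that $\log q/\log p$ is at distance at least $\ep$ from all the fractions $i/j$ with $1\le i\le k$, $1\le j\le l$. Then Fuglede's conjecture holds in $\Z_{p^kq^lR}$ for every odd square-free $R$ prime to $pq$.
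\end{cor}

The statement one would like to have is Theorem \ref{main} for all primes $p,q$ and all square-free $R$. We do not prove it. Our argument does not reach small $p$ or $q$, pairs with some $p^i$ within a factor $K$ of some $q^j$, or sets of odd size when $R$ is even.

The proof attaches an orthogonal projection to each base-$p$ and base-$q$ digit. A determinant bounds the total rank of these projections from above. A counting argument shows that each of them is close to $0$ or to the identity, and a finer count shows that each is equal to $0$ or to the identity.

Several ingredients have precedents. Proposition \ref{gate} develops the block-matrix argument of Tan and Zhang \cite{TZ}, and Corollary \ref{elim} is their elimination theorem. That proposition is also a Hilbert space counterpart of the splitting of fibers used for tilings by \L aba and Londner \cite{LLs}. The pairing of low digits of $S$ with high digits of $\La$ is central in \cite{M}, and commuting coordinate projections appear in \cite{SW}. Our averaging over Galois conjugates is the one used for weak tilings \cite{LM} in \cite{KLMS,FK}. Lacunarity is a quantitative substitute for the irrationality of $\log p/\log q$, which is used in \cite[Lemma 3.1]{FK}. The counting borrows from Kraft's inequality, from threshold rounding of fractional vertex covers, and from the Loomis--Whitney inequality. The Spectral $\Rightarrow$ Tile direction is proved below without assuming any of these results.

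\section{Preliminaries: structures and tools}

\subsection{Basic properties of spectral pairs}

Fix a spectral pair $(S,\La)$ in $\Z_N$ and put $n=|S|$. We call the elements of $S$ \emph{rows} and those of $\La$ \emph{columns}. Let $\xi$ be any primitive $N$th root of unity. By Galois conjugation, $n^{-1/2}(\xi^{ab})$ is unitary for every choice of $\xi$.

\medskip
$\bullet$ Let $(e_b)_{b\in\La}$ be the standard basis of $\C^\La$. For $z\in\Z_N$ put
\[
v_z=n^{-1/2}\sum_{b\in\La}\xi^{zb}e_b,\qquad e_z=n^{-1/2}\sum_{a\in S}\xi^{-az}v_a .
\]
Then $(v_a)_{a\in S}$ is an orthonormal basis, and the second formula returns the standard basis when $z\in\La$. Define unitary operators by $V^te_b=\xi^{tb}e_b$ and $U^ua$-analogously by $U^uv_a=\xi^{-ua}v_a$, for $b\in\La$ and $a\in S$. Thus
\[
V^tv_z=v_{z+t},\qquad U^ue_z=e_{z+u}.
\]
Exchanging $(S,v,V,\xi)$ with $(\La,e,U,\xi^{-1})$ preserves this setup. So every statement about rows has a \emph{dual} statement about columns.

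\medskip
$\bullet$ For $d\mid N$ let $E(x,d)$ be the orthogonal projection onto the span of the $v_a$ with $a\in S$, $a\equiv x \pmod d$. We say that the vectors in its range are \emph{supported on} these rows. Define $F(y,d)$ in the same way from the columns. It is a linear combination of the operators $V^t$ with $dt=0$. For a projection $P$ we write $P^\perp=1-P$.

\medskip
$\bullet$ We have $\ip{v_z}{v_{z'}}=\frac1n\sum_{b\in\La}\xi^{(z-z')b}$, and primitive roots of unity of equal order are conjugate. This gives the following lemma.

\begin{lem}\label{order}
The average of $|\ip{v_z}{v_{z'}}|^2$ over $\xi$ depends only on the order of $z-z'$. If this is the order of the difference of two distinct rows, then $v_z\perp v_{z'}$ for every $\xi$.
\end{lem}

\subsection{Digits, levels and their projections}

Let $p$ be an odd prime with $p^k\,\|\,N$, and let $1\le i\le k$.

The \emph{$p$-digit of level $i$} of a row is the coefficient of $p^{i-1}$ in the base-$p$ expansion of its residue modulo $p^k$. A difference $a-a'$ has \emph{$p$-level $i$} if $p^{i-1}\,\|\,a-a'$, and $p$-level $\infty$ if $p^k\mid a-a'$. A \emph{$p$-shift of level $i$} is an element of $\Z_N$ of order $p^{k-i+1}$.

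For columns we number the levels in the opposite order. The $p$-digit of level $i$ of a column is the coefficient of $p^{k-i}$. A difference $b-b'$ of columns has $p$-level $i$ if $p^{k-i}\,\|\,b-b'$, and $p$-level $0$ if $p^k\mid b-b'$. The dual of a $p$-shift of level $i$ is an element of order $p^i$.

\begin{prop}\label{gate}
For each $1\le i\le k$ there is an orthogonal projection $P_i$ with the following properties. Let $t$ be any $p$-shift of level $i$.
\begin{enumerate}[(a)]
\item $P_i$ commutes with $V^t$ and with every $E(x,p^i)$.
\item If $f\in\Ran E(x,p^i)$, then $V^tP_if\in\Ran E(x+t,p^i)$ and $V^tP_i^\perp f\in\Ran E(x,p^i)$.
\item The dual construction gives the same projection $P_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that an operator has \emph{degree} $d\in\Z_{p^i}$ if it maps $\Ran E(x,p^i)$ into $\Ran E(x+d,p^i)$ for all $x$. Let $a,a'$ be rows with $a'\not\equiv a,\,a+t\pmod{p^i}$. Then $a+t-a'$ and $a-a'$ have the same order, so $V^tv_a\perp v_{a'}$ by Lemma \ref{order}. Hence $X=V^t$ can be written as $X_0+X_1$, where $X_0$ has degree $0$ and $X_1$ has degree $t$.

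Since $p$ is odd, $2t$ is also a $p$-shift of level $i$, so $X^2$ has only the degrees $0$ and $2t$. Taking the parts of degree $t$ in $X^2$, $X^*X$ and $XX^*$ gives
\[
X_0X_1+X_1X_0=0,\qquad X_0^*X_1=0,\qquad X_1X_0^*=0 .
\]
By the second identity, $X_0$ and $X_1$ have orthogonal ranges. So the first gives $X_0X_1=X_1X_0=0$.

Put $P_i=X_1^*X_1$. Then $1-P_i=X_0^*X_0$ and $P_i(1-P_i)=0$, so $P_i$ is an orthogonal projection of degree $0$. Moreover $XP_i=X_1$ and $XP_i^\perp=X_0$, whence $P_i^\perp XP_i=P_iXP_i^\perp=0$. This proves (a) and (b) for $t$. The other $p$-shifts of level $i$ are multiples of $t$, so (a) and (b) follow for them by taking powers of $X$.

If $u$ has order $p^i$, then $U^u$ acts on $\Ran E(x,p^i)$ as the scalar $\xi^{-ux}$. Therefore
\[
V^{-t}U^{-u}V^tU^u=P_i^\perp+\xi^{ut}P_i ,
\]
up to replacing $\xi^{ut}$ by its inverse, and $\xi^{ut}$ is a primitive $p$th root of unity. So $\Ran P_i^\perp$ is the kernel of $U^uV^t-V^tU^u$. This description is self-dual, which proves (c).
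\end{proof}

We record two consequences. For a row $a$ and a $p$-shift $t$ of level $i$,
\begin{equation}\label{stay}
V^tP_i^\perp v_a=P_i^\perp v_{a+t}=E(a,p^i)\,v_{a+t}.
\end{equation}
Also $V^{pt}$ has degree $0$, so
\begin{equation}\label{commute}
E(x,p^i)\ \text{commutes with}\ F(y,p^{k-i})\ \text{for all } x,y.
\end{equation}

\subsection{Preliminary statements: a determinant inequality}

\begin{prop}\label{det}
If $p^\alpha\,\|\,n$, then $\sum_{i=1}^k\rk P_i\le\alpha n$.
\end{prop}

\begin{proof}
Let $Y$ be a variable. For $x$ modulo $p^i$ and $y$ modulo $p^{k-i+1}$, put $\phi_i(x,y)=Y$ if the leading digits of $x$ and $y$ are equal, and $\phi_i(x,y)=1$ otherwise. Here the leading digits are the coefficients of $p^{i-1}$ and $p^{k-i}$. Let
\[
\rho_i=\sum_{x,y}\phi_i(x,y)\,E(x,p^i)\,F(y,p^{k-i+1}).
\]
By \eqref{commute}, in the product $\rho_k\cdots\rho_1$ all the factors $F$ can be moved to the right of all the factors $E$. So $\ip{\rho_k\cdots\rho_1e_b}{v_a}=n^{-1/2}\xi^{-ab}\prod_i\phi_i(a,b)$, and
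\begin{equation}\label{detprod}
\det\Big(\xi^{-ab}\prod_i\phi_i(a,b)\Big)_{a,b}=\det(\xi^{-ab})_{a,b}\cdot\prod_i\det\rho_i .
\end{equation}
The left side is a polynomial in $Y$ whose coefficients are algebraic integers. We compute its leading coefficient from the right side.

Let $X=V^t$, where $t$ is a $p$-shift of level $i$. The eigenspaces of $X$ are the ranges of the $F(y,p^{k-i+1})$. On $\Ran P_i^\perp$ these commute with the $E(x,p^i)$, so there the determinant of $\rho_i$ is a power of $Y$.

On $\Ran P_i$, the operator $X$ permutes the ranges of the $E(x,p^i)$ in cycles of length $p$, and $X^p$ preserves each of them. Diagonalizing $X^p$, we split $\Ran P_i$ into blocks with orthonormal bases $f,Xf,\dots,X^{p-1}f$, where $f\in\Ran E(x,p^i)$ is an eigenvector of $X^p$. These basis vectors lie in classes $x$ with all $p$ possible leading digits. The eigenvectors of $X$ in the block are $p^{-1/2}\sum_{r=0}^{p-1}\lambda^{-r}X^rf$, where $\lambda$ runs over the $p$th roots of the eigenvalue of $f$. They lie in classes $y$ with all $p$ possible leading digits.

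The transition matrix between these two bases is $p^{-1/2}W$, where the entries of $W$ are roots of unity and $|\det W|^2=p^p$. On the block, $\det\rho_i=\det(\phi_i(x,y)W_{xy})/\det W$. The numerator has degree $p$ in $Y$, and its leading coefficient is a root of unity.

There are $\frac1p\rk P_i$ blocks at level $i$. So the leading coefficient of \eqref{detprod} has squared modulus $n^n/p^{\sum_i\rk P_i}$. This rational number is an algebraic integer, hence an integer.
\end{proof}

\begin{cor}[Tan and Zhang \cite{TZ}]\label{elim}
Let $r$ be an odd prime with $r\,\|\,N$ and $r\nmid n$. Then reduction modulo $N/r$ is injective on $S$, and the image is spectral. If the image tiles $\Z_{N/r}$, then $S$ tiles $\Z_N$.
\end{cor}

\begin{proof}
By Proposition \ref{det}, the projection attached to $r$ is zero. So the $E(x,r)$ commute with the $F(y,r)$. Write $\xi=\xi_1\xi_2$, where $\xi_1$ has order $r$ and $\xi_2$ has order $N/r$. The operator $\sum_{x,y}\xi_1^{xy}E(x,r)F(y,r)$ is unitary, and its matrix from $(e_b)$ to $(v_a)$ is $n^{-1/2}(\xi_2^{-ab})$. This proves the first assertion. The preimage in $\Z_N$ of a tiling complement of the image is a tiling complement of $S$.
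\end{proof}

\subsection{Technical lemmata for two primes}

From now on $N=p^kq^lR$, where $p,q$ are distinct odd primes and $\gcd(R,pq)=1$. We write $P_1,\dots,P_k$ for the projections of $p$, and $Q_1,\dots,Q_l$ for those of $q$. All statements remain true when $p$ and $q$ are interchanged.

\medskip
$\bullet$ \emph{Convention.} Identities between vectors or operators hold for each $\xi$. Squared norms and traces are averaged over $\xi$, unless we say that $\xi$ is fixed. The triangle and Cauchy--Schwarz inequalities hold for the averaged norms. For a row $a$ and a column $b$ we put
\[
d_i(a)=\|P_i^\perp v_a\|^2,\quad h_j(a)=\|Q_jv_a\|^2,\qquad d_i(b)=\|P_i^\perp e_b\|^2,\quad h_j(b)=\|Q_je_b\|^2 .
\]

$\bullet$ Two distinct rows, or two distinct columns, have \emph{type} $(i,j)$ if they are congruent modulo $R$ and their difference has $p$-level $i$ and $q$-level $j$. The type is \emph{proper} if $1\le i\le k$ and $1\le j\le l$.

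\medskip
$\bullet$ Let the rows $a,a'$ have proper type $(i,j)$. A point $z\equiv a\pmod R$ is \emph{opposite} to $(a,a')$ if $z-a$ has $p$-level $i$ and $z-a'$ has $q$-level $j$. One such point is the \emph{corner} $c$, defined by $c\equiv a'\pmod{p^k}$ and $c\equiv a\pmod{q^lR}$. Put
\[
E=E(a,p^i),\qquad E'=E(a',q^j),\qquad \ep(a,a')=\|EE'v_c\|^2 .
\]

\begin{lem}\label{pair}
\begin{enumerate}[(a)]
\item If the rows $a,a'$ have type $(i,\infty)$, then $P_i^\perp v_a=0$. If they have type $(\infty,j)$, then $Q_j^\perp v_a=0$.
\item If they have proper type $(i,j)$, then $P_i^\perp v_c=Ev_c$, $Q_j^\perp v_c=E'v_c$, and
\[
d_i(a)\le h_j(a')+\ep(a,a').
\]
\item We have $\|EE'v_z\|^2=\ep(a,a')$ for every opposite point $z$. In particular $\ep(a,a')=0$ if some row is opposite to $(a,a')$. Also $\ep(a,a')+\ep(a',a)\le1$.
\item The rows can be coloured with $2^{kl}$ colours so that $\ep(a,a')=0$ whenever $a,a'$ have proper type and the same colour.
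\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \eqref{stay} with $t=a'-a$.

(b) Here $c-a$ is a $p$-shift of level $i$ and $c-a'$ is a $q$-shift of level $j$. So the two identities follow from \eqref{stay}. Hence
\[
d_i(a)=\|Ev_c\|^2\le\|(1-E')v_c\|^2+\|EE'v_c\|^2=h_j(a')+\ep(a,a').
\]

(c) If a row $a''$ satisfies $a''\equiv a\pmod{p^i}$ and $a''\equiv a'\pmod{q^j}$, then $z-a''$ has the same order for all opposite $z$. The first claim now follows from Lemma \ref{order}. If $z$ is a row, then $Ev_z=0$, which gives the second. Since $p,q\ge3$, some point $z$ is opposite to both $(a,a')$ and $(a',a)$. The two corresponding projections are orthogonal, which gives the third.

(d) For each proper $(i,j)$ we give every row one bit. Consider a residue class modulo $p^{i-1}q^{j-1}R$. If it contains no pair of type $(i,j)$ with positive $\ep$, give its rows the bit $0$. Otherwise fix such a pair $(a_0,a_0')$. By (c), each row of the class is congruent to $a_0$ modulo $p^i$ or to $a_0'$ modulo $q^j$. Let the bit record whether the first congruence holds. Two rows of the class with equal bits then agree modulo $p^i$ or modulo $q^j$, so they do not have type $(i,j)$.
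\end{proof}

\begin{lem}\label{support}
\begin{enumerate}[(a)]
\item Let the rows $a,a'$ have proper type $(i,j)$, and let $s$ be a $p$-shift of level $i$. Then $V^sP_i^\perp v_a$ is supported on rows that are congruent to $a$ modulo $p^i$, and to $a$ or $a'$ modulo $q^j$.
\item Let $1\le i\le k$ and $0\le j\le l$. Suppose that $V^sf\in\Ran E(a,p^iq^j)$ for every $p$-shift $s$ of level $i$. If the columns $b,b'$ have type $(i,j')$ with $j'\le j$, then $f\perp e_b$.
\item Let $1\le i\le k$. If the rows $a,a'$ have type $(i,j)$ and the columns $b,b'$ have type $(i,j')$ with $j'<j$, then $P_i^\perp v_a\perp e_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{stay} the vector equals $E(a,p^i)v_{a+s}$. Let $a''$ be a row with $a''\equiv a\pmod{p^i}$ and $a''\not\equiv a,a'\pmod{q^j}$. Then $a+s-a''$ has the same order as $a'-a''$, so $v_{a+s}\perp v_{a''}$.

(b) If $a''\equiv a\pmod{p^iq^j}$, then $(a''-a)(b'-b)\equiv0\pmod N$. So every $g\in\Ran E(a,p^iq^j)$, viewed as a function on $\La$, satisfies $g(b')=\xi^{a(b'-b)}g(b)$. For $g=V^sf$ this says
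\[
\xi^{s(b'-b)}f(b')=\xi^{a(b'-b)}f(b).
\]
The number $\xi^{s(b'-b)}$ is a primitive $p$th root of unity. Comparing $s$ with $2s$ gives $f(b')=f(b)=0$.

(c) If $j=\infty$, use Lemma \ref{pair}(a). Otherwise (a) shows that $f=P_i^\perp v_a$ satisfies the hypothesis of (b) with $j-1$ in place of $j$.
\end{proof}

The next lemma complements Lemma \ref{support}(c) by dealing with $j'\ge j$. For proper $(i,j)$, let $S_{ij}$ be the set of rows $a$ for which there are rows $a'\not\equiv a''\pmod{p^i}$ such that both $(a,a')$ and $(a,a'')$ have type $(i,j)$.

\begin{lem}\label{reverse}
If the columns $b,b'$ have type $(i,j')$ with $j\le j'\le l$, then
\[
|S_{ij}|/n\le2h_j(b)+2h_{j'}(b').
\]
\end{lem}

\begin{proof}
Fix $\xi$. For $a\in S_{ij}$ put $f_a=Q_j^\perp v_a$. Apply Lemma \ref{support}(a), with $p$ and $q$ interchanged, to $(a,a')$ and to $(a,a'')$. We get
\begin{equation}\label{clean}
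V^tf_a\in\Ran E(a,p^iq^j)\quad\text{for every $q$-shift $t$ of level $j$.}
\end{equation}
We claim that
\begin{equation}\label{bessel}
\sum_{a\in S_{ij}}|\ip{f_a}{e_b}|^2\le\|Q_{j'}e_{b'}\|^2 .
\end{equation}
If $j'=j$, every term vanishes by Lemma \ref{support}(b), again with the primes interchanged.

Let $j'>j$, and fix a $q$-shift $t$ of level $j$. Let $c$ be the corner of $(b,b')$, so that $e_c=U^ue_b$ with $u$ of order $p^i$. Put $F'=F(b',q^{l-j'+1})$. By the dual of Lemma \ref{pair}(b), the vector $g=(1-F')e_c$ equals $Q_{j'}e_c$, and its norm is $\|Q_{j'}e_{b'}\|$.

The operator $F'V^t$ is a linear combination of operators $V^{t'}$ with $t'$ a $q$-shift of level $j$, because $j'>j$. By \eqref{clean}, both $V^tf_a$ and $F'V^tf_a$ are therefore eigenvectors of $U^u$, or zero. Since $F'e_b=0$, it follows that
\[
|\ip{V^tf_a}{e_c}|=|\ip{f_a}{e_b}|,\qquad \ip{F'V^tf_a}{e_c}=0 .
\]
Hence $|\ip{f_a}{e_b}|=|\ip{V^tf_a}{g}|=|\ip{v_a}{Q_j^\perp V^{-t}g}|$, and \eqref{bessel} follows from Bessel's inequality.

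Finally, $\frac1n=|\ip{v_a}{e_b}|^2\le2|\ip{f_a}{e_b}|^2+2|\ip{v_a}{Q_je_b}|^2$. Sum over $a\in S_{ij}$ and average over $\xi$.
\end{proof}

\section{The main result and the outline of its proof}

The core of Theorem \ref{main} is the following statement, in which $R$ may be even and need not be square-free.

\begin{Thm}\label{core}
For all $k,l\ge1$ there is $K\ge3$ such that the following holds. Let $p^kq^l$ be $K$-lacunary and let $\gcd(R,pq)=1$. Then every spectral set $S\subseteq\Z_{p^kq^lR}$ with $R\mid|S|$ is a tile.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be spectral. By Corollary \ref{elim} we can remove, one at a time, the primes of $R$ that do not divide $|S|$. As $R$ is square-free, we then have $R\mid|S|$, and Theorem \ref{core} applies.

Conversely, let $S$ tile $\Z_N$ with complement $T$. Since $|S||T|=N$, only $p$ and $q$ can divide both $|S|$ and $|T|$. By \cite[Corollary 6.2]{LL}, if the cardinalities of the two factors of a tiling of $\Z_N$ have at most two common prime divisors, then both factors satisfy the Coven--Meyerowitz condition (T2). Every tile satisfies (T1) \cite{CM}. By \cite[Theorem 1.5]{L}, a tile of $\Z_N$ satisfying (T1) and (T2) is spectral in $\Z_N$.
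\end{proof}

The same argument shows that spectral sets of even size also tile when the square-free number $R$ is even.

It remains to prove Theorem \ref{core}. Implied constants depend only on $k$ and $l$, and $K$ is assumed to be large. Note that $p,q\ge K$. Put
\[
m=\gcd(n,p^kq^l)=p^\alpha q^\beta,\qquad \tau_i=\tfrac1n\tr P_i,\qquad \tau'_j=\tfrac1n\tr Q_j .
\]
Our hypothesis and Proposition \ref{det} give
\begin{equation}\label{budget}
mR\mid n,\qquad \sum_i\tau_i\le\alpha,\qquad\sum_j\tau_j'\le\beta .
\end{equation}
Let $I=\{i:\tau_i>\frac12\}$ and $J=\{j:\tau'_j>\frac12\}$. Define
\[
\Delta_p=\sum_{i\in I}(1-\tau_i),\quad\Gamma_p=\sum_{i\notin I}\tau_i,\quad
\Delta_q=\sum_{j\in J}(1-\tau'_j),\quad\Gamma_q=\sum_{j\notin J}\tau'_j ,
\]
and let $\delta$ be the sum of these four numbers. We proceed in two steps.
\begin{enumerate}[(I)]
\item We show that $\delta=O(1/K)$, $|I|=\alpha$ and $|J|=\beta$.
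\item We show that $\delta=0$, and deduce that $S$ is a tile.
\end{enumerate}

\subsection{Proof of Step (I): the projections are nearly trivial}

For a row $a$ and $0<\theta<1$ put
\[
I_\theta(a)=\{i:d_i(a)<\theta\},\qquad J_\theta(a)=\{j:h_j(a)\ge\theta\},\qquad \mu_\theta(a)=p^{|I_\theta(a)|}q^{|J_\theta(a)|}.
\]
Fix $\theta$. Group the rows by their residue modulo $R$, their colour from Lemma \ref{pair}(d), and the two sets $I_\theta$, $J_\theta$. There are at most $2^{kl+k+l}R$ groups.

If two rows of one group have type $(i,j)$, then $i\in I_\theta$ or $j\in J_\theta$, by Lemma \ref{pair}(a) and (b). So a row is determined within its group by its $p$-digits at the levels in $I_\theta$ and its $q$-digits at the levels in $J_\theta$. The group of $a$ thus has at most $\mu_\theta(a)$ elements, and
\[
\sum_{a\in S}\frac1{\mu_\theta(a)}=O(R)=O(n/m).
\]

Now choose $a$ and $\theta$ uniformly at random, and put $\psi=\log(\mu_\theta(a)/m)$. We have just shown that $\EE\, e^{-\psi}=O(1)$. Since $\EE|I_\theta(a)|=\sum_i\tau_i$ and $\EE|J_\theta(a)|=\sum_j\tau'_j$, \eqref{budget} gives $\EE\,\psi\le0$.

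By lacunarity, either $\psi=0$ or $|\psi|\ge\log K$. Hence the negative part of $\psi$ is at most $e^{-\psi}(\log K)/K$, and
\[
\EE|\psi|\le2\,\EE\max(-\psi,0)=O\Big(\frac{\log K}K\Big).
\]
So $\psi\ne0$ has probability $O(1/K)$. When $\psi=0$ we have $|I_\theta(a)|=\alpha$ and $|J_\theta(a)|=\beta$. In particular
\begin{equation}\label{sums}
\sum_i\tau_i=\alpha+O(1/K),\qquad\sum_j\tau_j'=\beta+O(1/K).
\end{equation}

For fixed $a$, the sets $I_\theta(a)$ and $J_\theta(a)$ are monotone in $\theta$. So the values of $\theta$ with $\psi=0$ form an interval, on which both sets are constant. No $d_i(a)$ lies in the interior of this interval. It follows that
\[
\sum_{a\in S}\min\big(d_i(a),1-d_i(a)\big)=O(n/K).
\]
The left side equals $\|P_i-E\|_{\HS}^2$, where $E$ is the projection onto the rows with $d_i(a)<\frac12$. Dually, $\|P_i-F\|_{\HS}^2=O(n/K)$ for the projection $F$ onto some set of columns.

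Let $E$ and $F$ have ranks $\sigma n$ and $\sigma'n$. Since $|\ip{v_a}{e_b}|^2=1/n$ for all $a$ and $b$,
\[
\|E-F\|_{\HS}^2=n\big(\sigma(1-\sigma')+\sigma'(1-\sigma)\big)\ge n\min(\sigma,1-\sigma).
\]
Therefore $\sigma$ is within $O(1/K)$ of $0$ or $1$, and so is $\tau_i=\sigma+O(1/K)$. The same holds for each $\tau'_j$. Thus $\delta=O(1/K)$, and \eqref{sums} gives $|I|=\alpha$ and $|J|=\beta$. This completes Step (I).

Combining it with \eqref{budget}, we obtain
\begin{equation}\label{upper}
\Gamma_p\le\Delta_p,\qquad\Gamma_q\le\Delta_q .
\end{equation}

\subsection{Proof of Step (II): the projections are trivial}

We shall prove lower bounds for $\Gamma_p$ and $\Gamma_q$ which are incompatible with \eqref{upper} unless $\delta=0$. All definitions and lemmata below are used for columns as well as for rows.

Call a row $a$ \emph{regular} if $\|P_iv_a\|^2<\frac14$ for all $i\notin I$ and $\|Q_jv_a\|^2<\frac14$ for all $j\notin J$. At most $4\delta n$ rows are not regular. Let $\pi(a)$ list the residue of $a$ modulo $R$, its $p$-digits at the levels in $I$, and its $q$-digits at the levels in $J$. There are $mR$ possible lists.

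\begin{lem}\label{regular}
If two regular rows have type $(i,j)$, then $i\in I$ or $j\in J$. Consequently $\pi$ is injective on the regular rows, and their image misses at most $4\delta n$ lists.
\end{lem}

\begin{proof}
For types that are not proper, use Lemma \ref{pair}(a). If the type is proper with $i\notin I$ and $j\notin J$, then Lemma \ref{pair}(b) gives $\ep(a,a')>\frac12$ and $\ep(a',a)>\frac12$. This contradicts Lemma \ref{pair}(c). Injectivity follows, and the last assertion holds because $mR\le n$.
\end{proof}

For $i\in I$, an \emph{$i$-line} is a maximal set of regular rows whose lists agree except in the $p$-digit of level $i$. By Lemma \ref{regular}, two rows on an $i$-line have type $(i,j)$ for some $j\notin J$, possibly $j=\infty$.

A line is \emph{long} if it has at least $p/2$ rows. A row is \emph{good} if it is regular and its $i$-line is long for every $i\in I$. A line that is not long accounts for more missing lists than it has rows. So only $O(\delta n)$ rows are not good.

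Put $h(a)=\sum_{j\notin J}h_j(a)$, where $j$ runs over $\{1,\dots,l\}\setminus J$. Then $\sum_{a\in S}h(a)=\Gamma_qn\le\delta n$. For a long $i$-line $L$ let $M(L)=\max_{a\in L}d_i(a)$. The next lemma says that $d_i$ cannot concentrate on a few rows of a line.

\begin{lem}\label{spread}
For each $i\in I$ we have $p\sum_LM(L)=O(\delta n)$, where the sum is over the long $i$-lines.
\end{lem}

\begin{proof}
For each $j\notin J$ fix a $q$-shift $t_j$ of level $j$, and put
\[
g(a)=h(a)+\sum_{j\notin J}\|P_i^\perp V^{t_j}v_a\|^2 .
\]
Since $\tr P_i^\perp\le\delta n$, we have $\sum_ag(a)=O(\delta n)$. So it is enough to show that $pM(L)=O(\sum_{a\in L}g(a))$ for each long $i$-line $L$.

Let $a\in L$ with $d_i(a)=M(L)>0$. By Lemma \ref{pair}(a), $a$ has proper type with every other row of $L$. Hence there is $j\notin J$ such that at least $p/(4l)\ge2$ rows of $L$ have type $(i,j)$ with $a$. Let $a',a''$ be the two of them with the smallest values of $g$. It suffices to prove that $d_i(a)=O(g(a')+g(a''))$. By Lemma \ref{pair}(b), we only need this bound for $\ep=\ep(a,a')$, and we may assume $\ep>0$.

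By Lemma \ref{pair}(c), $a''$ is not opposite to $(a,a')$, so $a''\equiv a'\pmod{q^j}$. Write $a''-a'=s+t'$, where $s$ is a $p$-shift of level $i$ and $q^{l-j}t'=0$. Then $t_j-t'$ is a $q$-shift of level $j$. Put
\[
f=V^{t_j}Q_j^\perp v_{a'},\qquad f'=V^{t_j-t'}Q_j^\perp v_{a''},\qquad E=E(a,p^i).
\]
By \eqref{stay}, $f=E(a',q^j)v_{a'+t_j}$. The point $a'+t_j$ is opposite to $(a,a')$, so $\|Ef\|^2=\ep$. We bound the two parts of $Ef$ separately. First,
\[
\|P_i^\perp Ef\|\le\|P_i^\perp f\|\le\|P_i^\perp V^{t_j}v_{a'}\|+h_j(a')^{1/2}.
\]

Next, $V^{s+t_j}v_{a'}=V^{t_j-t'}v_{a''}$, so $\|V^sf-f'\|\le h_j(a')^{1/2}+h_j(a'')^{1/2}$. By Lemma \ref{support}(a), with the primes interchanged, $f'$ is supported on rows congruent to $a$ or $a''$ modulo $p^i$. The residue $a+s$ differs from both, so $E_+=E(a+s,p^i)$ annihilates $f'$. Proposition \ref{gate} gives
\[
V^sP_iEf=P_iE_+V^sf=P_iE_+(V^sf-f').
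\]
Hence $\|P_iEf\|\le h_j(a')^{1/2}+h_j(a'')^{1/2}$. Altogether $\ep=O(g(a')+g(a''))$.
\end{proof}

We now choose two constants. Consider the finite set
\[
\mathcal F=\{\sigma/\rho:1\le\sigma\le l,\ 1\le\rho\le k\}\cup\{1/(2k),\,2l\}.
\]
Let $\gamma_-<\gamma_+$ be the consecutive elements of $\mathcal F$ between which the irrational number $\log p/\log q$ lies. If it lies below or above all of $\mathcal F$, take the first two or the last two elements, respectively. For integers $0\le\rho\le k$ and $0\le\sigma\le l$ we then have
\begin{equation}\label{slopes}
q^\sigma\ge p^\rho\ \Longrightarrow\ \sigma\ge\gamma_+\rho,\qquad\qquad p^\rho\ge q^\sigma\ \Longrightarrow\ \rho\ge\sigma/\gamma_- .
\end{equation}
There are only finitely many possibilities for $(\gamma_-,\gamma_+)$, so $\gamma_+$, $1/\gamma_-$ and $1/(\gamma_+-\gamma_-)$ are all $O(1)$.

\begin{lem}\label{trade}
Let $G$ be a set of good rows, and let $h_j^*\colon G\to[0,\infty)$ be given for $j\notin J$. Suppose that $d_i(a)\le h_j^*(a')$ whenever $a,a'\in G$ have proper type $(i,j)$ with $i\in I$, $j\notin J$ and $\ep(a,a')=0$. Then
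\[
\sum_{a\in G}\sum_{j\notin J}h_j^*(a)\ \ge\ \gamma_+\sum_{a\in G}\sum_{i\in I}d_i(a)-O(K^{-1/k}\delta n).
\]
\end{lem}

\begin{proof}
For $\theta>0$ and $a\in G$ put
\[
I^-(a)=\{i\in I:d_i(a)>\theta\},\qquad J^+(a)=\{j\notin J:h^*_j(a)>\theta\}.
\]
Call $a$ \emph{exceptional} at $\theta$ if $q^{|J^+(a)|}<p^{|I^-(a)|}$. All other rows satisfy $|J^+(a)|\ge\gamma_+|I^-(a)|$, by \eqref{slopes}. The two double sums in the lemma are the integrals over $\theta$ of $\sum_a|J^+(a)|$ and $\sum_a|I^-(a)|$. So it is enough to show that the number of exceptional rows has integral $O(K^{-1/k}\delta n)$.

Fix $\theta$, and divide the exceptional rows into $O(1)$ classes according to their colour and the sets $I^-$, $J^+$. Let $Z$ be one class, and let $\rho=|I^-|\ge1$. By a \emph{cube} we mean a set of $p^\rho$ lists that agree except in the $p$-digits at the levels in $I^-$.

Let $a,a'\in Z$ be distinct rows whose lists lie in one cube. By Lemma \ref{regular}, they have type $(i,j)$ with $i\in I^-$ and $j\notin J$. Since $d_i(a)>0$, the type is proper. Their colours agree, so $h^*_j(a')\ge d_i(a)>\theta$, that is, $j\in J^+$. Thus the rows of $Z$ in one cube are distinguished by their $q$-digits at the levels in $J^+$. By lacunarity, their number is at most
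\begin{equation}\label{sparse}
q^{|J^+|}\le p^\rho/K .
\end{equation}

Now delete rows from $Z$ as follows. As long as some $i$-line with $i\in I^-$ contains at least one and at most $pK^{-1/k}$ remaining rows, delete those rows. Suppose that some rows survive. Then each line through a survivor, in each of the $\rho$ directions, contains more than $pK^{-1/k}$ survivors. By induction on the number of directions, some cube contains more than $p^\rho K^{-\rho/k}\ge p^\rho/K$ survivors. This contradicts \eqref{sparse}, so all of $Z$ is deleted.

Each line is used at most once, and each line that is used is long and has $M(L)>\theta$. Therefore
\[
|Z|\le pK^{-1/k}\cdot\#\{\text{long lines }L:M(L)>\theta\}.
\]
Sum over the classes, integrate over $\theta$, and apply Lemma \ref{spread}.
\end{proof}

The rows that are not good may carry a large part of $\Delta_p$. We shall account for that part from the side of the columns. Let $i\in I$. For a good row $a$, let $j_i(a)$ be the \emph{largest} $j$ such that $a$ has type $(i,j)$ with a row on its $i$-line. For a good column $b$, let $j_i(b)$ be the \emph{smallest} such $j$. For $1\le j\le l$ put
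\[
\sigma_{ij}=\tfrac1n\#\{a\text{ good}:j_i(a)\le j\},\qquad\lambda_{ij}=\tfrac1n\#\{b\text{ good}:j_i(b)\ge j\}.
\]

\begin{lem}\label{product}
We have $\sigma_{ij}\lambda_{ij}=O(\delta)$.
\end{lem}

\begin{proof}
A row counted by $\sigma_{ij}$ has more than $l$ other rows on its $i$-line, and they are pairwise incongruent modulo $p^i$. So it belongs to $S_{ij''}$ for some $j''\le j$ with $j''\notin J$.

Order each line of columns cyclically. For a column $b$ counted by $\lambda_{ij}$, let $b'$ be its successor on its $i$-line. Then $b,b'$ have type $(i,j')$ with $j'\ge j$ and $j'\notin J$. Lemma \ref{reverse} gives $\sigma_{ij}\le2l\,(h(b)+h(b'))$. The map $b\mapsto b'$ is injective, so summing over $b$ gives $\sigma_{ij}\lambda_{ij}n\le4l\delta n$.
\end{proof}

\begin{prop}\label{lower}
Let $0<\eta<1$. If $K$ is large enough in terms of $k$, $l$ and $\eta$, then
\[
\Gamma_q\ge\gamma_+\Delta_p-O(\eta^{1/2}\delta),\qquad\Gamma_p\ge\Delta_q/\gamma_--O(\eta^{1/2}\delta).
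\]
The implied constants do not depend on $\eta$.
\end{prop}

\begin{proof}
We prove the first inequality. The second follows by interchanging $p$ and $q$ and using the second half of \eqref{slopes}. By Step (I) we may assume that $\delta\le\eta^{kl+1}$, and also that $K^{-1/k}\le\eta^{1/2}$.

There are at most $kl$ numbers $\lambda_{ij}$. So there is $\omega\in\{1,\eta,\dots,\eta^{kl}\}$ such that none of them lies in $(\eta\omega,\omega]$. Define two sets.

\smallskip
$\bullet$ $S^*$ consists of the rows that are not good, and of the good rows with $j_i(a)\le j$ for some $(i,j)$ with $\lambda_{ij}>\omega$. By Lemma \ref{product}, $|S^*|=O(\delta n/\omega)$.

\smallskip
$\bullet$ $\La^*$ consists of the columns that are not good, and of the good columns with $j_i(b)\ge j$ for some $(i,j)$ with $\lambda_{ij}\le\eta\omega$. Then $|\La^*|=O(\eta\omega n)$.

\smallskip
\noindent Let $E^*$ and $F^*$ be the projections onto the rows in $S^*$ and onto the columns in $\La^*$.

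Let $i\in I$, $a\in S\setminus S^*$ and $b\in\La\setminus\La^*$. If $j=j_i(b)\ge1$, then $\lambda_{ij}>\omega$, and hence $j_i(a)>j$. So $j_i(b)<j_i(a)$ in all cases, and Lemma \ref{support}(c) gives $P_i^\perp v_a\perp e_b$. In other words,
\begin{equation}\label{located}
P_i^\perp e_b\in\Ran E^*\qquad(i\in I,\ b\in\La\setminus\La^*).
\end{equation}

By Lemma \ref{pair}(b), we can apply Lemma \ref{trade} to $G=S\setminus S^*$ with $h^*_j=h_j$. We claim that its dual applies to $G=\La\setminus\La^*$ with
\[
h_j^*(b)=\|E^*Q_je_b\|^2 .
\]
Indeed, let $b,b'\in G$ have proper type $(i,j)$ with $i\in I$ and $\ep(b,b')=0$, and let $c$ be their corner. Then $e_c=U^ue_b=U^{u'}e_{b'}$, where $U^u$ commutes with $P_i$, $U^{u'}$ commutes with $Q_j$, and both commute with $E^*$. By the dual of Lemma \ref{pair}(b), the condition $\ep(b,b')=0$ gives $P_i^\perp e_c\perp Q_j^\perp e_c$. By \eqref{located}, $P_i^\perp e_c\in\Ran E^*$. So for each fixed $\xi$,
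\[
\|P_i^\perp e_c\|^2=\ip{P_i^\perp e_c}{Q_je_c}=\ip{P_i^\perp e_c}{E^*Q_je_c}\le\|P_i^\perp e_c\|\,\|E^*Q_je_{b'}\| .
\]
Hence $d_i(b)\le h^*_j(b')$, as claimed.

We add the two resulting inequalities. Their left sides involve disjoint parts of $\tr Q_j$, because
\[
\sum_{b\in\La}\|E^*Q_je_b\|^2=\tr(E^*Q_j)=\sum_{a\in S^*}h_j(a).
\]
We obtain
\begin{equation}\label{added}
\Gamma_qn\ge\gamma_+\sum_{i\in I}\Big(\sum_{a\in S\setminus S^*}d_i(a)+\sum_{b\in\La\setminus\La^*}d_i(b)\Big)-O(\eta^{1/2}\delta n).
\end{equation}

By \eqref{located}, $\sum_{b\in\La\setminus\La^*}d_i(b)=\tr\big(E^*P_i^\perp(1-F^*)\big)$. So the bracket in \eqref{added} equals $\tr P_i^\perp-\tr(E^*P_i^\perp F^*)$. Finally,
\[
|\tr(E^*P_i^\perp F^*)|\le\|P_i^\perp\|_{\HS}\,\|F^*E^*\|_{\HS}\le(\delta n)^{1/2}\Big(\frac{|S^*||\La^*|}n\Big)^{1/2}=O(\eta^{1/2}\delta n).
\]
Since $\sum_{i\in I}\tr P_i^\perp=\Delta_pn$, the proposition follows.
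\end{proof}

\begin{proof}[End of the proof of Theorem \ref{core}]
By Proposition \ref{lower} and \eqref{upper},
\[
\gamma_+\Delta_p\le\Delta_q+O(\eta^{1/2}\delta),\qquad\Delta_q\le\gamma_-\Delta_p+O(\eta^{1/2}\delta).
\]
As $1/(\gamma_+-\gamma_-)=O(1)$, both $\Delta_p$ and $\Delta_q$ are $O(\eta^{1/2}\delta)$. Using \eqref{upper} again,
\[
\delta\le2(\Delta_p+\Delta_q)\le C\eta^{1/2}\delta ,
\]
where $C$ depends only on $k$ and $l$. Fix $\eta$ with $C\eta^{1/2}<1$, and then fix $K$ large enough. We conclude that $\delta=0$.

Now every row is regular, and Lemma \ref{regular} gives $n=mR$. Let $T$ be the set of multiples of $R$ in $\Z_N$ whose $p$-digits at the levels in $I$ and $q$-digits at the levels in $J$ are all zero, with levels numbered as for rows. Then $|T|=p^{k-\alpha}q^{l-\beta}=N/n$.

A nonzero element of $T-T$ is divisible by $R$, its $p$-level is not in $I$, and its $q$-level is not in $J$. By Lemma \ref{regular}, it does not belong to $S-S$. So the $N$ sums $a+t$ with $a\in S$ and $t\in T$ are distinct, and $S$ tiles $\Z_N$.
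\end{proof}

\end{document}
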